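\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\BS}{\mathbf{S}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\surj}{\twoheadrightarrow}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\hRan}{\widehat{\operatorname{Ran}}\,}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
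\newcommand{\Dec}{\operatorname{Dec}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fact}{\operatorname{Fact}}
\newcommand{\VFact}{\operatorname{VFact}}
\newcommand{\FAlg}{\operatorname{FAlg}}
\newcommand{\VFAlg}{\operatorname{VFAlg}}
\newcommand{\FSp}{\operatorname{FSp}}
\newcommand{\VFSp}{\operatorname{VFSp}}
\newcommand{\QCoh}{\operatorname{QCoh}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\IndSp}{\operatorname{IndSp}}
\newcommand{\IndSch}{\operatorname{IndSch}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\dR}{\mathrm{dR}}

\begin{document}
\title{Very weak factorization spaces and algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cliff proved that a factorization algebra or space can be reconstructed from Zariski neighbourhoods of the diagonals, and conjectured that formal neighbourhoods are enough. We settle this conjecture. It holds for factorization algebras, in every dimension and in families. For factorization spaces it fails over every smooth variety of positive dimension, even for ind-projective spaces, but it becomes true if indschemes are replaced by ind-algebraic spaces. For universal factorization spaces it holds with indschemes, in every dimension.
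\end{abstract}

\keywords{Factorization algebra. Factorization space. Formal gluing. Algebraic space.}
\subjclass{17B69. 14D99. 14A20.}
\maketitle
\tableofcontents

\section{Introduction}

The product of two fields in a vertex algebra is a formal Laurent series in the difference of their positions. A factorization algebra or space over a smooth variety $X$, in the sense of Beilinson--Drinfeld \cite{BD} and Francis--Gaitsgory \cite{FG}, describes the same collisions by global objects on the powers $X^I$. Cliff \cite[Theorems 4.4 and 5.7]{C} showed that it is enough to give these objects on Zariski neighbourhoods of the small diagonals, and used this to define \'etale pullback and universal factorization spaces and algebras. She conjectured \cite[Remark 5.3]{C} that one obtains the same categories from \emph{very weak} data, given only on formal neighbourhoods of the diagonals.

In this paper we decide that conjecture. It is stated in \cite{C} without a definition, and we must first choose one. A formal scheme has no points off the diagonal, so it carries no factorization isomorphisms, and with that reading the conjecture fails for trivial reasons. We use instead the spectrum $D^I$ of the completed ring of functions along the diagonal, as in the Beauville--Laszlo theorem. For two points on $\BA^1$ this is $\Spec k[y][\![x-y]\!]$, and the factorization isomorphism is given over $k[y](\!(x-y)\!)$.

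\begin{thm*}[Theorem \ref{thm:alg}]
For every smooth variety $X$, or smooth family of varieties, restriction is an equivalence from the $\infty$-category of factorization algebras over $X$ to that of very weak factorization algebras. More generally, factorization algebras can be reconstructed from any suitable system of flat neighbourhoods of the diagonals.
\end{thm*}

Cliff's theorem for algebras is the case of open neighbourhoods. The answer for spaces depends on what kind of space is allowed. In \cite{C}, and here, the components of a factorization space are indschemes.

\begin{thm*}[Theorem \ref{thm:sp}, Theorem \ref{thm:counter}]
Restriction from factorization spaces to very weak factorization spaces is fully faithful, and it is an equivalence if on both sides indschemes are replaced by ind-algebraic spaces.

Over every smooth variety of positive dimension there is a very weak factorization space, with ind-projective components, which is not the restriction of any factorization space.
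\end{thm*}

Thus very weak data always glue uniquely, but the result need not be an indscheme. The examples which motivated \cite{C}, such as the Beilinson--Drinfeld Grassmannian and spaces of meromorphic jets, are universal: they are defined on all smooth families of a given dimension, compatibly with \'etale maps. For universal spaces the obstruction disappears.

\begin{thm*}[Theorem \ref{thm:univ}]
In every dimension $d$, the category of universal factorization spaces is equivalent to the category of universal very weak factorization spaces.
\end{thm*}

The indschemes in this theorem need not be separated or of ind-finite type. Its proof rests on a property of dilations (Proposition \ref{prop:dil}): if a $\BG_m$-equivariant algebraic space over $\BA^r$ becomes a scheme over $k[\![t_1,\dots,t_r]\!]$, then it is already a scheme near the fibre over the origin. Equivariance under translations alone does not suffice (Remark \ref{rmk:transl}).

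The closest earlier results concern curves. Beilinson and Drinfeld \cite[\S3.5]{BD} describe non-derived chiral algebras on a curve by operator product expansions, which they interpret as gluing data for the factorization algebra. Guzm\'an \cite{G} carries out this gluing over $\BA^1$ and gives a non-linear version in terms of OPE monoids. We do not compare his non-linear categories with ours; the second theorem shows that a gluing statement for indschemes over the $D^I$ needs some hypothesis, even over $\BA^1$. Nafcha \cite{N} defines universal factorization algebras in dimension one directly on formal multidiscs. For formal gluing over a fixed base we use a theorem of Bhatt \cite{B}. Formal gluing of algebraic spaces has been studied by Moret-Bailly \cite{MB} and Achinger--Youcis \cite{AY}, and it is known that it can lead out of the category of schemes. Our induction on the number of points is a homotopy-coherent form of Cliff's.

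The paper is organized as follows. Section \ref{sec:back} recalls factorization data in a form which covers algebras and spaces together. Section \ref{sec:def} explains why formal schemes do not work and defines very weak data. Section \ref{sec:glue} proves a general gluing theorem, which is applied to algebras in section \ref{sec:alg} and to spaces in section \ref{sec:sp}. The counterexample occupies section \ref{sec:counter}, and universal spaces are treated in section \ref{sec:univ}.

\subsection{Conventions and notation}
The ground field $k$ is algebraically closed of characteristic zero. A \emph{test scheme} is a non-empty affine $k$-scheme, not necessarily of finite type, and a \emph{prestack} is a presheaf of $\infty$-groupoids on test schemes. We abbreviate ``quasi-compact and quasi-separated'' to qcqs. A \emph{family} is a smooth morphism $X\to S$ of relative dimension $d$ between separated $k$-schemes of finite type. We usually suppress $S$. For a non-empty finite set $I$, we write $X^I$ for the fibre power over $S$, and \emph{the diagonal} means the small diagonal $X\subset X^I$. For $\alpha:I\surj J$, the open set $U(\alpha)\subset X^I$ is defined by $x_i\neq x_{i'}$ whenever $\alpha(i)\ne\alpha(i')$.

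We build connections into the Ran space. A $T$-point of $\Ran X$, or \emph{configuration}, is a map $T\to S$ together with a non-empty finite set $\ux$ of $S$-morphisms $T_{\mathrm{red}}\to X$. Thus $\Ran X$ is the colimit of the relative de Rham prestacks $X^I_{\dR}$ along the diagonal embeddings. By smoothness every configuration lifts to a map $T\to X^I$, and an object over $X^I_\dR$ is an object over $X^I$ with a formally integrable connection relative to $S$.

\section{Background: factorization data}\label{sec:back}

\begin{defn}
A \emph{coefficient system} is a presheaf $\CC$ of symmetric monoidal $\infty$-categories on test schemes which satisfies Zariski descent. For a prestack $Y$ we put $\CC(Y)=\lim_{T\to Y}\CC(T)$. This takes colimits of prestacks to limits.
\end{defn}

The first example is the derived category $\QCoh$. For a smooth variety $Y$ one has $\QCoh(Y_\dR)\simeq\CD(Y)$, and pullback corresponds to $!$-pullback \cite{GR}.

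An \emph{ind-space} over a qcqs scheme $T$ is a filtered colimit of qcqs algebraic spaces over $T$ along closed immersions. A \emph{piece} of an ind-space is a closed subspace of one of the terms. This notion is independent of the presentation, and any map from a qcqs space factors through a piece. An \emph{indscheme} is an ind-space all of whose pieces are schemes; this is a Zariski local condition on $T$. Under fibre product over $T$, ind-spaces and indschemes form coefficient systems $\IndSp\supset\IndSch$. Zariski descent is checked in Proposition \ref{prop:ind}.

\begin{defn}
A \emph{suitable prestack} is a presheaf of sets $W\to\Ran X$ with the following structure. For each $w\in W(T)$ over $\ux$ and each non-empty $\uy\subset\ux$ there is a \emph{restriction} $w|_{\uy}\in W(T)$ over $\uy$. Restriction is transitive and natural in $T$, and $w|_{\ux}=w$.
\end{defn}

Examples are $\Ran X$ and the open subprestacks defined by the suitable families of \cite[Definition 5.2]{C}.

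Two maps $T_{\mathrm{red}}\to X$ are \emph{disjoint} if their equalizer is empty. A \emph{decomposition} of $w$ is a family $(w|_{\uy_j})_j$, where $\ux=\bigsqcup_j\uy_j$ is a partition in which points of different blocks are disjoint. Decompositions are stable under pullback, because test schemes are non-empty. We call $w$ \emph{indecomposable} if it has only the trivial decomposition. Up to indexing, each $w$ has a unique decomposition into indecomposables.

Let $\Dec_W(T)$ be the category of finite families $(w_a)_{a\in A}$ of elements of $W(T)$. A morphism $(w_a)_{a\in A}\to(v_b)_{b\in B}$ is a surjection $\pi:B\surj A$ such that $(v_b)_{\pi(b)=a}$ is a decomposition of $w_a$ for each $a$. This category is symmetric monoidal under disjoint union of index sets, and it is strictly functorial in $T$. Its classifying space $\BS_W(T)$ is therefore a presheaf of $E_\infty$-monoids.

\begin{defn}\label{def:fact}
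The $\infty$-category of \emph{factorization objects} over $W$ is
\[
\Fact_\CC(W)=\Fun^\otimes(\BS_W,\CC).
\]
Its objects are the symmetric monoidal functors $\Dec_W(T)\to\CC(T)$, natural in $T$, which invert all morphisms. For $W=\Ran X$ and $\CC=\QCoh$, $\IndSch$, $\IndSp$ we write $\FAlg(X)$, $\FSp(X)$, $\FSp^+(X)$, respectively.
\end{defn}

\begin{rmk}
This is the usual notion of a multiplicative object over the Ran space; compare \cite{Ra}. Configurations with a decomposition come from the schemes $U(\alpha)$. So a factorization object over $\Ran X$ consists of objects with connection over the $X^I$, Ran isomorphisms along the partial diagonals, and factorization isomorphisms over the $U(\alpha)$, all compatible. For indschemes this is \cite[Definitions 2.1 and 7.1]{C}.

For algebras, \cite{FG} and \cite{C} use the language of coalgebras for the chiral tensor product. The translation is by the adjunction for $U(\alpha)\subset X^I$: a map $M\to\bigotimes^{ch}_jM_j$ is a natural system of maps $M(\ux)\to\bigotimes_jM_j(\uy_j)$, one for each decomposition. A cocommutative coalgebra is then a natural symmetric monoidal functor $\Dec_{\Ran X}(T)\to\QCoh(T)$, and the factorization condition says that it inverts all morphisms.
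\end{rmk}

Write $\Sym$ for the free $E_\infty$-monoid functor. The construction $\Fun^\otimes(-,\CC)$ takes colimits to limits, and $\Fun^\otimes(\Sym Y,\CC)=\CC(Y)$ for any prestack $Y$.

\begin{lem}\label{lem:free}
For each $T$, the $E_\infty$-monoid $\BS_W(T)$ is free on the set of indecomposable elements of $W(T)$.
\end{lem}
\begin{proof}
The families of indecomposables form a full symmetric monoidal subcategory of $\Dec_W(T)$, which is the free symmetric monoidal groupoid on this set. Decomposition into indecomposables is left adjoint to its inclusion. Hence the inclusion induces an equivalence of classifying spaces.
\end{proof}

\section{A preliminary definition, and its correction}\label{sec:def}

Let $W\subset\Ran X$ consist of the one-point configurations. Its pullback to $X^I$ is the formal completion along the diagonal, so it is the first candidate for the domain of very weak data. However, it has no non-trivial decompositions, and therefore $\Fact_\CC(W)=\CC(X_\dR)$.

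Restriction to this $W$ is not full when $X$ is a variety of positive dimension. Consider the factorization algebra $\{\CO_{X^I}\}$. An endomorphism which is multiplication by $2$ over $X$ would be, over $X^2$, a scalar equal to $2$ on the diagonal and to $4$ off it. We need neighbourhoods which remain non-empty when the diagonal is removed.

Suppose that $X$ is affine, so that $X^I$ is affine. Let $D^I=D^I(X)$ be the spectrum of the completion of $\CO(X^I)$ along the diagonal. Completion is functorial in pairs consisting of a Noetherian affine scheme and a closed subset, and it commutes with finite base change. This gives the following structures.
\begin{enumerate}
\item The two projections from an infinitesimal neighbourhood of $X^I$ in $X^I\times_SX^I$ are finite, and the two preimages of the diagonal agree as sets. So the two pullbacks of $D^I$ are canonically isomorphic. The same argument on the triple product gives the cocycle condition. Hence $D^I$ descends to $X^I_\dR$.
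\item Each map $J\to I$ induces $D^I\to D^J$, functorially and compatibly with (1).
\item For $I\surj J$ the resulting map $D^J\to X^J\times_{X^I}D^I$ is an isomorphism.
\end{enumerate}
By (1) and (3) the $D^I$ descend to a prestack $\hRan X\to\Ran X$, with
\[
X^I\times_{\Ran X}\hRan X=D^I.
\]
The maps in (2) attached to injections make $\hRan X$ suitable. The construction is functorial for open embeddings of affine families.

\begin{defn}
For any family $X$, the category of \emph{very weak factorization objects} is
\[
\VFact_\CC(X)=\lim_{V}\Fact_\CC(\hRan V),
\]
where $V$ runs over the affine open subsets of $X$. For $\CC=\QCoh$, $\IndSch$, $\IndSp$ we write $\VFAlg(X)$, $\VFSp(X)$, $\VFSp^+(X)$, respectively.
\end{defn}

For affine $X$ the limit is $\Fact_\CC(\hRan X)$. A very weak factorization space is then a collection of indschemes $\mathcal{Z}_I\to D^I$ with connections, with Ran isomorphisms over the $D^J\subset D^I$, and with compatible isomorphisms between $\mathcal{Z}_I$ and the pullback of $\prod_j\mathcal{Z}_{\alpha^{-1}(j)}$ over $D^I\times_{X^I}U(\alpha)$.

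\section{Gluing factorization data}\label{sec:glue}

For a configuration $T\to\Ran X$, let $T^\circ\subset T$ be the open subset on which its points do not all coincide. For $Y\to\Ran X$ and a suitable $W$, put $Y_W=Y\times_{\Ran X}W$.

\begin{defn}
We call $W$ \emph{excisive} for $\CC$ if
\begin{equation}\label{eq:exc}
\CC(T)\longrightarrow\CC(T_W)\times_{\CC(T^\circ_W)}\CC(T^\circ)
\end{equation}
is an equivalence for every test scheme $T\to\Ran X$ of finite type over $k$.
\end{defn}

\begin{thm}\label{thm:glue}
If $W$ is excisive for $\CC$, then $\Fact_\CC(\Ran X)\to\Fact_\CC(W)$ is an equivalence.
\end{thm}

\begin{proof}
Let $W_n\subset W$ consist of the elements whose configuration has at most $n$ points. Let $\partial W_n\subset W_n$ consist of those which are decomposable or have fewer than $n$ points. Both are suitable prestacks. Since $\BS_W=\colim_n\BS_{W_n}$, we have $\Fact_\CC(W)=\lim_n\Fact_\CC(W_n)$. The sets $W_{n-1}(T)$ and $\partial W_n(T)$ have the same indecomposables, so Lemma \ref{lem:free} gives
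\begin{equation}\label{eq:bd}
\Fact_\CC(\partial W_n)\simeq\Fact_\CC(W_{n-1}).
\end{equation}

Consider the commutative square
\[
\begin{array}{ccc}
\Sym(\partial W_n)&\longrightarrow&\Sym(W_n)\\
\downarrow&&\downarrow\\
\BS_{\partial W_n}&\longrightarrow&\BS_{W_n}.
\end{array}
\]
Evaluate it at $T$. By Lemma \ref{lem:free}, both rows freely adjoin the set $W_n(T)\setminus\partial W_n(T)$. So the square is a pushout, and
\begin{equation}\label{eq:cell}
\Fact_\CC(W_n)\simeq\Fact_\CC(\partial W_n)\times_{\CC(\partial W_n)}\CC(W_n).
\end{equation}
All of this also applies to $R=\Ran X$, compatibly with $W\to R$.

Let $U\subset R$ consist of the decomposable configurations. If $T\to R$ is lifted to $X^I$, then $T_U=T\times_RU$ is the union, as a presheaf, of the preimages of the $U(\alpha)$ for non-constant $\alpha$. These open sets cover $T^\circ$. By Zariski descent, excision therefore says that
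\begin{equation}\label{eq:exc2}
\CC(Y)\simeq\CC(Y_W)\times_{\CC((Y_U)_W)}\CC(Y_U)
\end{equation}
when $Y=T$ is a test scheme of finite type. Colimits of prestacks commute with base change, so \eqref{eq:exc2} holds for every colimit $Y$ of such test schemes. This includes $R_n$ and $\partial R_n$, because these functors commute with filtered colimits of rings. Moreover $(R_n)_U=(\partial R_n)_U$. Thus the right square and the outer rectangle in
\[
\begin{array}{ccccc}
\CC(R_n)&\longrightarrow&\CC(\partial R_n)&\longrightarrow&\CC((R_n)_U)\\
\downarrow&&\downarrow&&\downarrow\\
\CC(W_n)&\longrightarrow&\CC(\partial W_n)&\longrightarrow&\CC((W_n)_U)
\end{array}
\]
are cartesian, and hence so is the left square. Substituting it in \eqref{eq:cell} for $R$ gives
\[
\Fact_\CC(R_n)\simeq\Fact_\CC(\partial R_n)\times_{\CC(\partial W_n)}\CC(W_n).
\]
Compare this with \eqref{eq:cell} for $W$. By \eqref{eq:bd} and induction from $R_0=W_0=\emptyset$, the functor $\Fact_\CC(R_n)\to\Fact_\CC(W_n)$ is an equivalence for every $n$. Now pass to the limit.
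\end{proof}

\begin{cor}\label{cor:zar}
Let $\CC$ be a coefficient system.
\begin{enumerate}
\item If $W\subset\Ran X$ is open and suitable and contains the one-point configurations, then $\Fact_\CC(\Ran X)\simeq\Fact_\CC(W)$.
\item If $\mathcal V$ is an open cover of $X$ closed under pairwise intersections, then $\Fact_\CC(\Ran X)\simeq\lim_{V\in\mathcal V}\Fact_\CC(\Ran V)$.
\item If $\hRan V$ is excisive for $\CC$ for every affine open $V\subset X$, then restriction is an equivalence $\Fact_\CC(\Ran X)\simeq\VFact_\CC(X)$.
\end{enumerate}
\end{cor}

\begin{proof}
In (1), which recovers Cliff's theorems for suitable families, $T_W$ and $T^\circ$ form an open cover of $T$.

For (2), let $W=\bigcup_V\Ran V$. Then $T_W$ is a covering sieve of an open neighbourhood of $T\setminus T^\circ$, so $W$ is excisive. The members of $\mathcal V$ containing a given element of $W(T)$ form a non-empty poset with meets, which is contractible. So the set of indecomposables of $W(T)$ is the homotopy colimit of those of the $(\Ran V)(T)$. By Lemma \ref{lem:free}, $\BS_W\simeq\colim_V\BS_{\Ran V}$, and (2) follows.

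For (3), apply (2) to the affine opens, using that $X$ is separated, and then apply Theorem \ref{thm:glue} to each of them.
\end{proof}

\section{Very weak factorization algebras}\label{sec:alg}

We will use both parts of the following result.

\begin{thm}[{Bhatt \cite[Theorem 1.4]{B}}]\label{thm:bhatt}
Let $Y'\to Y$ be a map of qcqs algebraic spaces, and let $Z\subset Y$ be a finitely presented closed subspace such that the derived fibre product $Z\times^L_YY'$ maps isomorphically to $Z$. Put $Y^\circ=Y\setminus Z$, and let $Y'^\circ$ be its preimage. Then:
\begin{enumerate}
\item $Y$ is the pushout of $Y'\leftarrow Y'^\circ\to Y^\circ$ in qcqs algebraic spaces;
\item $\QCoh(Y)\simeq\QCoh(Y')\times_{\QCoh(Y'^\circ)}\QCoh(Y^\circ)$.
\end{enumerate}
\end{thm}

The hypothesis holds if $Y'\to Y$ is flat and is an isomorphism over $Z$. In that case $Y'\sqcup Y^\circ\to Y$ is faithfully flat, so (2) restricts to an equivalence for quasi-coherent sheaves, and hence for sheaves of algebras.

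\begin{thm}\label{thm:alg}
Let $X$ be a family.
\begin{enumerate}
\item Let $W$ be a suitable prestack such that each $X^I\times_{\Ran X}W\to X^I$ is a flat qcqs morphism of schemes and an isomorphism over the diagonal. Then $\FAlg(X)\to\Fact_{\QCoh}(W)$ is an equivalence.
\item Restriction $\FAlg(X)\to\VFAlg(X)$ is an equivalence.
\end{enumerate}
\end{thm}

\begin{proof}
Let $T\to\Ran X$ be of finite type. Lift it to $X^I$, and let $Z\subset T$ be the preimage of the diagonal. Then $T_W\to T$ is flat and is an isomorphism over $Z$, and $T^\circ=T\setminus Z$. So $W$ is excisive by Theorem \ref{thm:bhatt}(2), and (1) follows from Theorem \ref{thm:glue}. The maps $D^I(V)\to V^I$ satisfy the hypothesis of (1), so Corollary \ref{cor:zar}(3) gives (2).
\end{proof}

\section{Very weak factorization spaces}\label{sec:sp}

Let $X$ be affine and let $T\to X^I$ be a test scheme of finite type. Let $Z\subset T$ be the preimage of the diagonal, and put $T'=T\times_{X^I}D^I$. The map $D^I\to X^I$ is regular, since $\CO(X^I)$ is excellent. By Popescu's theorem \cite[Tag 07GC]{St}, a regular map of Noetherian rings is a filtered colimit of smooth maps. Thus:
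\begin{itemize}
\item[$(*)$] $T'$ is a Noetherian affine scheme, it is a cofiltered limit of smooth affine $T$-schemes, and $T'\to T$ is an isomorphism over $Z$.
\end{itemize}
A superscript $\circ$ will denote restriction over $T\setminus Z$, and $\Sp(T)$ the category of qcqs algebraic spaces over $T$.

We use the standard facts on limits of qcqs algebraic spaces along affine transition maps. Finitely presented spaces over the limit, and their morphisms, come from a finite stage \cite[Tag 07SK]{St}. If the limit is affine, or is a scheme, then so is some term \cite[Tags 07SQ, 07SR]{St}. A qcqs space over a separated Noetherian scheme is affine over a space of finite type \cite[Theorem 1.2.2]{CLO}, and so is a limit of such spaces.

The next proposition belongs to the circle of ideas of \cite{MB,AY}. We include a proof because we need it without finite type or separatedness hypotheses.

\begin{prop}\label{prop:sp}
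Let $T$ be an affine $k$-scheme of finite type, let $Z\subset T$ be closed, and let $T'\to T$ satisfy $(*)$. Then
\[
\Sp(T)\simeq\Sp(T')\times_{\Sp(T'^\circ)}\Sp(T^\circ).
\]
\end{prop}

\begin{proof}
Full faithfulness follows from Theorem \ref{thm:bhatt}(1), applied to $Y\times_TT'\to Y$. Let $(Y',Y^\circ,\theta)$ be an object of the right side, where $\theta:Y'^\circ\simeq Y^\circ\times_TT'$.

Assume first that $Y'$ and $Y^\circ$ are of finite type. Let $T^{(m)}$ be the $m$th fibre power of $T'$ over $T$, with projections $p_i$. The map $p_i^*Y'\to Y'$ is flat and is an isomorphism over $Z$. Hence its diagonal section $Y'\to p_i^*Y'$ satisfies the hypothesis of Theorem \ref{thm:bhatt}: the derived pullback of $(p_i^*Y')_Z$ along the section is $Y'_Z$. There is therefore a unique map
\[
\epsilon_{ij}:p_i^*Y'\to p_j^*Y'
\]
which respects the diagonal sections and is induced by $\theta$ over $T^\circ$. By uniqueness, these maps are isomorphisms over $T^{(m)}$ and satisfy the cocycle condition.

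The space $Y'$, the maps $\epsilon_{12}$ and $\theta$, and the identities between them descend from $T'$ to a smooth affine $T$-scheme $T_1$ in the system $(*)$. Together with $Y^\circ$ they form a descent datum for the smooth cover $T_1\sqcup T^\circ\to T$. Such data are effective for algebraic spaces, by Artin's theorem \cite[Tag 0ADV]{St}. This gives the required space over $T$.

In general, write $Y^\circ=\Spec_P\CB$ and $Y'=\Spec_{P'}\CB'$, with $P$ and $P'$ of finite type over $T^\circ$ and $T'$. The algebras $\CB$ and $\CB'$ are filtered unions of subalgebras of finite type. Replace $P'$ by the spectrum of a large enough such subalgebra of $\CB'$. Then the affine map $Y'^\circ\to P_{T'}$ factors through an affine map $P'^\circ\to P_{T'}$. So $P'^\circ$ is the spectrum of a finite type subalgebra of $\CB_{T'}$, and this subalgebra lies in $(\CB_1)_{T'}$ for some $\CB_1\subset\CB$ of finite type.

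We may now regard $(\CB_1)_{T'}$ as a finite type subalgebra of $\CB'|_{P'^\circ}$. By extending a coherent submodule which generates it, we extend it to a subalgebra $\CB'_1\subset\CB'$ of finite type. By the first case, $\Spec\CB'_1$ and $\Spec\CB_1$ glue to a space $Q$ over $T$. Finally, $Y'$ and $Y^\circ$ are the spectra of quasi-coherent algebras on $Q_{T'}$ and $Q^\circ$, and these glue by Theorem \ref{thm:bhatt}(2).
\end{proof}

\begin{prop}\label{prop:ind}
We have $\IndSp(T)\simeq\IndSp(T')\times_{\IndSp(T'^\circ)}\IndSp(T^\circ)$ in each of the following cases:
\begin{enumerate}
\item $T$ is a qcqs scheme covered by quasi-compact opens $T'$ and $T^\circ$, with intersection $T'^\circ$;
\item $T$, $Z$ and $T'$ are as in Proposition \ref{prop:sp}.
\end{enumerate}
In particular, $\IndSp$ and $\IndSch$ satisfy Zariski descent.
\end{prop}

\begin{proof}
In both cases the statement holds for $\Sp$. Full faithfulness follows, because
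\[
\Hom(\colim_a N_a,\colim_b M_b)=\lim_a\colim_b\Hom(N_a,M_b)
\]
and filtered colimits commute with fibre products.

Let $(\CY',\CY^\circ,\theta)$ be a gluing datum. Say that pieces $N'\subset\CY'$ and $N^\circ\subset\CY^\circ$ \emph{match} if $\theta$ identifies their pullbacks to $T'^\circ$. Any pair of pieces $(N_0',N_0^\circ)$ is contained in a matching pair, as follows. Choose $N^\circ\supset N_0^\circ$ whose pullback $M$ to $T'^\circ$ contains that of $N'_0$. Choose a piece $N'_1$ containing $N'_0$ and $M$, and let $N'$ be the scheme-theoretic image of $N'_0\sqcup M\to N'_1$. This map is quasi-compact, so its image commutes with restriction to $T'^\circ$. Thus $N'$ and $N^\circ$ match.

Matching pairs glue to qcqs spaces over $T$. Inclusions between them glue to closed immersions, by faithfully flat descent. The colimit is the required ind-space.
\end{proof}

\begin{thm}\label{thm:sp}
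For every family $X$, restriction $\FSp^+(X)\to\VFSp^+(X)$ is an equivalence. In particular, $\FSp(X)\to\VFSp(X)$ is fully faithful.
\end{thm}

\begin{proof}
By $(*)$ and Proposition \ref{prop:ind}, each $\hRan V$ is excisive for $\IndSp$. Apply Corollary \ref{cor:zar}(3).
\end{proof}

\begin{rmk}
The $D^I(V)$ and the $U(\alpha)$ with $\alpha$ non-constant form an fpqc cover of $X^I$. By induction on $|I|$, the equivalence therefore preserves and reflects the properties of being ind-affine, ind-proper, or of ind-finite type over the base. So the conjecture holds for ind-affine spaces. It also follows that all our theorems remain true if ind-finite type is imposed throughout.
\end{rmk}

\section{A very weak factorization space which does not extend}\label{sec:counter}

Let $X$ be a smooth variety of positive dimension and let $o\in X(k)$. We first build a single algebraic space over $X$. The underlying phenomenon is classical: a component of a degenerate curve can be contracted over a complete base, but not always over a global one, because of a point of infinite order \cite[\S6.7]{BLR}.

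\begin{lem}\label{lem:N}
There are a projective morphism $P\to X$, a proper morphism of algebraic spaces $N\to X$, and an isomorphism between them over $X\setminus\{o\}$, such that $N$ becomes projective over $\Spec\widehat\CO_{X,o}$ but $N$ is not a scheme.
\end{lem}

\begin{proof}
Let $C\to X$ be the normalization of a closed integral curve which passes through $o$ and is smooth there. We also write $o$ for its preimage in $C$, and we let $t$ be a uniformizer at that point. Choose an elliptic curve $E:y^2=x^3+ax+b$ which is not an isogeny factor of the Jacobian of the smooth completion of $C$. Then $E(k(C))=E(k)$. Put $P=E\times C$.

Let $K$ be an algebraic closure of $k(\!(t)\!)$, with valuation $v$ normalized by $v(t)=1$. Let $z=-x/y$ be the usual parameter of the formal group of $E$. The points of $E(K)$ which reduce to the origin and satisfy $v(z)\ge2$ form a subgroup $E_2$. Let $\sigma\in E(k[\![t]\!])$ be the point of the formal group with $z(\sigma)=t$. Since $z(n\sigma)=nt+\cdots$, no positive multiple of $\sigma$ lies in $E_2$.

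Let $N'\subset\BP^2_{k[\![t]\!]}$ be the cubic
\[
y'^2=x'^3+at^8x'+bt^{12}.
\]
Its special fibre is a cuspidal cubic. The substitution $x=t^{-4}x'$, $y=t^{-6}y'$ identifies its generic fibre with $E_{k(\!(t)\!)}$, and $z=-t^2x'/y'$. A $K$-point which does not specialize to the cusp either specializes to infinity or has $v(x')=v(y')=0$. In both cases it corresponds to a point of $E_2$.

Glue $N'$ to $E\times(C\setminus\{o\})$ by this identification \emph{followed by translation by $\sigma$}. This is possible by Proposition \ref{prop:sp}, applied to an affine neighbourhood of $o$. We obtain an algebraic space $N\to C$, which is proper and flat by descent. Its pullback to $\Spec\widehat\CO_{X,o}$ is $N'$.

Suppose that $N$ is a scheme. It is then a separated integral surface. Let $V$ be an affine open neighbourhood of the cusp. The complement of $V$ has pure codimension one, and it meets the complete curve $N_o$. Let $H$ be an irreducible component of the complement which meets $N_o$. Since $N_o$ is irreducible and $H$ misses the cusp, $H$ dominates $C$.

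Let $e_1,\dots,e_n\in E(K)$ be the geometric points of the generic fibre of $H$. None of them specializes to the cusp, so each lies in $\sigma+E_2$. Their sum thus lies in $n\sigma+E_2$, and in particular reduces to the origin. It also lies in $E(k(C))=E(k)$, so it is zero. Hence $n\sigma\in E_2$, a contradiction.
\end{proof}

\begin{thm}\label{thm:counter}
There is an object of $\VFSp(X)$ whose components are ind-projective over the $D^I(V)$ and which is not in the essential image of $\FSp(X)$.
\end{thm}

\begin{proof}
We modify the Hilbert scheme construction of \cite[Example 7.7]{C}, allowing a marked point at $o$ whose presence changes $P$ into $N$.

For a test scheme $T$ and an open and closed subscheme $\eta\subset\{o\}\times T$, define $M_\eta\to X\times T$ to be $N\times T$ over the part of $T$ given by $\eta$, and $P\times T$ over the rest. Over $(X\times T)\setminus\eta$ it is identified with $P\times T$.

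Define $\CY\to\Ran X$ as follows. A $T$-point over $\ux$ is a pair $(\eta,\xi)$, where $\eta$ is as above and $\xi\subset M_\eta$ is a closed subspace which is finite locally free over $T$. We require that $\eta$ and the image of $\xi$ in $X\times T$ be contained set-theoretically in the union $\Gamma_{\ux}$ of the graphs of the points of $\ux$.

A decomposition $\ux=\bigsqcup\uy_j$ splits $\Gamma_{\ux}$ into disjoint closed subsets, and so splits $\eta$ and $\xi$ into parts $\eta_j$ and $\xi_j$. Near $\Gamma_{\uy_j}$ the spaces $M_\eta$ and $M_{\eta_j}$ are canonically identified. Hence $(\eta,\xi)\mapsto(\eta_j,\xi_j)_j$ is a bijection. It is compatible with pullback and with refinement of decompositions, so $\CY$ factorizes.

Next we check representability. For a separated algebraic space of finite type over a Noetherian base, the functor $\Hilb^l$ of subspaces of length $l$ is a separated algebraic space of finite type \cite{Ry}. It is a projective scheme when the given space is projective. Let $\Gamma_m\subset X\times X^I$ be defined by the $m$th power of the product of the ideals of the graphs. It is finite over $X^I$. Put $O_m=\Gamma_m\cap(\{o\}\times X^I)$, a closed subscheme of $X^I$. Then $\CY_{X^I}$ is the union over $m$ of the spaces
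\begin{equation}\label{eq:pieces}
\coprod_{l\le m}\Hilb^l(P\times_X\Gamma_m/X^I)\ \sqcup\ \coprod_{l\le m}O_m\times_{X^I}\Hilb^l(N\times_X\Gamma_m/X^I),
\end{equation}
and the transition maps are closed immersions. Thus $\CY\in\FSp^+(X)$.

We claim that \eqref{eq:pieces} becomes projective over $D^I(V)$, for any affine open $V\subset X$. This is clear for the first summand. For the second, let $O'_m\subset D^I(V)$ be the pullback of $O_m$. Its ring is complete along the diagonal, and it meets the diagonal at most in the point $(o,\dots,o)$. So it is empty or is the spectrum of a complete local ring. In the second case $\Gamma_m\times_{X^I}O'_m$ is finite over $O'_m$ and has a single closed point, which lies over $o\in X$. It is therefore also the spectrum of a complete local ring, and its map to $X$ factors through $\Spec\widehat\CO_{X,o}$. By Lemma \ref{lem:N}, $N\times_X\Gamma_m$ becomes projective over $O'_m$. This proves the claim, and shows that the restriction of $\CY$ lies in $\VFSp(X)$.

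On the other hand, $\CY_{X^2}$ is not an indscheme. Send a point $p$ of $N$, lying over $x\in X$, to the configuration $(o,x)$ with $\eta=\{o\}$ and $\xi=\{p\}$. This is a proper monomorphism from $N$ to the space \eqref{eq:pieces} with $m=1$, hence a closed immersion. So $N$ is a piece of $\CY_{X^2}$.

If the restriction of $\CY$ came from $\FSp(X)$, then Theorem \ref{thm:sp} would make $\CY$ isomorphic to an object of $\FSp(X)$. We have just seen that it is not.
\end{proof}

\begin{rmk}\label{rmk:transl}
Over $X=\BA^1$ the distinguished point can be avoided. Take $C=X$ and $o=0$, and let $\eta\subset X\times T$ be any closed subscheme which is finite \'etale over $T$. \'Etale locally on $T$ it is a disjoint union of sections $b$. Define $M_\eta$ by replacing $P\times T$, near each $b$, by the pullback of $N$ along $x-b$. Pairs $(\eta,\xi)$ supported over $\Gamma_{\ux}$ then form a translation-equivariant object of $\FSp^+(\BA^1)$, which again has $N$ as a piece.

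Its very weak restriction consists of indschemes. Indeed, $\eta$ has degree at most one at any point where all the $x_i$ coincide, so by factorization it suffices to treat the locus where $\eta$ is empty or is a section $b$. The first case involves only $P$. In the second, the pair $(x,b)$ is a point of $\Gamma_m\times_{X^I}\Gamma_m\times_{X^I}D^I$. The ring of this scheme is complete along the diagonal, and $x-b$ is topologically nilpotent in it. So $x-b$ factors through $\Spec k[\![t]\!]$, over which $N$ is projective.
\end{rmk}

\section{Universal factorization spaces}\label{sec:univ}

A morphism of families $\phi:X/S\to X'/S'$ is \emph{fibrewise \'etale} if $X\to X'\times_{S'}S$ is \'etale. We recall the pullback functor of \cite[\S6]{C}. The pairs of distinct points with the same image form a closed subset $Z_\phi\subset X^2$. The configurations in which every pair of points avoids $Z_\phi$ form an open suitable prestack $V_\phi\subset\Ran X$, and $V_\phi\to\Ran X'$ takes decompositions to decompositions. One defines $\phi^*$ by pulling back to $V_\phi$ and extending by Corollary \ref{cor:zar}(1).

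A \emph{universal factorization space} of dimension $d$ \cite[Definition 7.3]{C} is an object of $\lim_{X/S}\FSp(X)$, the limit being taken over families and fibrewise \'etale morphisms. By Corollary \ref{cor:zar}(2), the limit is unchanged if we use only families with $X$ affine.

For very weak data, pullback requires no gluing. If $X$ and $X'$ are affine, then $\phi$ induces $\hRan X\to\hRan X'$, strictly compatibly with composition. Every non-empty closed subset of $D^2(X)$ meets the diagonal, so $D^2(X)$ avoids $Z_\phi$. Hence $\hRan X$ maps into $V_\phi$, and $\hRan X\to\hRan X'$ respects decompositions. We obtain a pullback functor on very weak objects, and restriction intertwines it with $\phi^*$, compatibly with composition.

\begin{defn}
A \emph{universal very weak factorization space} of dimension $d$ is an object of $\lim_{X/S}\VFSp(X)$, the limit being taken over families with $X$ affine.
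\end{defn}

\begin{thm}\label{thm:univ}
For every $d\geq1$, restriction is an equivalence from universal factorization spaces of dimension $d$ to universal very weak factorization spaces of dimension $d$.
\end{thm}

By Theorem \ref{thm:sp}, the issue is whether the glued spaces are indschemes. Being a scheme does not descend along \'etale maps. It does descend along a finite \'etale cover, near a point whose whole fibre lies in one affine open set. The next lemma uses dilations to turn an \'etale neighbourhood into a cover of this kind.

\begin{lem}\label{lem:cover}
Let $t:B\to\BA^r$ be \'etale, where $r\ge1$, $B$ is affine and connected, and $t^{-1}(0)$ is a single point $b$. Let $\Lambda\subset k^\times$ be a cofinite subset. Then there are an affine open neighbourhood $\Omega$ of $0$, a finite \'etale surjection $u:B'\to\Omega$, a morphism $g:B'\to B$, and a unit $\lambda$ on $B'$, such that
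\[
t\circ g=\lambda\cdot u\qquad\text{and}\qquad\lambda(u^{-1}(0))\subset\Lambda.
\]
\end{lem}

\begin{proof}
Embed $B$ as a closed subvariety of an affine space, with $t_1,\dots,t_r$ among the coordinates, and take the projective closure. The $t_i$ extend to sections of $\CO(1)$. Their common zero scheme is $\{b\}\sqcup F$, where $F$ is disjoint from $B$. Let $\overline B\supset B$ be the blow-up along $F$, and let $\CL$ be the pullback of $\CO(1)$ twisted by the ideal of the exceptional divisor. Then $\CL$ is trivialized over $B$, and the $t_i$ are sections of $\CL$ whose only common zero is $b$.

By the Zariski--Fujita theorem \cite[Remark 2.1.32]{L}, a line bundle with finite base locus on a projective variety has a globally generated positive power. So there is $q\in\Gamma(\overline B,\CL^{m})$ with $q(b)\ne0$, for some $m\ge1$. After multiplying $q$ by a constant, we may assume that all $m$th roots of $q(b)$ lie in $\Lambda$.

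Let $\overline B{}'\to\overline B$ be the cyclic cover defined by $\lambda^m=q$ in the total space of $\CL$. The sections $\lambda,t_1,\dots,t_r$ have no common zero on it, and so define a proper morphism
\[
u=[\lambda:t_1:\dots:t_r]:\overline B{}'\to\BP^r.
\]
The fibre over the origin $[1:0:\dots:0]$ of $\BA^r$ consists of the $m$ points above $b$. On the open set of $\overline B{}'$ which lies over $B$ and on which $\lambda\neq0$, the projection $g$ to $B$ is \'etale and $u=t/\lambda$. At the points above $b$ we have $du=dt/\lambda$, so $u$ is \'etale there.

By properness, there is an affine open neighbourhood $\Omega\subset\BA^r$ of $0$ whose preimage $B'$ lies in this open set and is \'etale over $\Omega$. Then $B'\to\Omega$ is proper and \'etale with non-empty source, so it is finite and surjective.
\end{proof}

\begin{prop}\label{prop:dil}
Let $\CY$ be an ind-space over $\BA^r$ with an action of $\BG_m$ covering the action by dilations. Suppose that $\CY$ becomes an indscheme over $\Spec k[\![t_1,\dots,t_r]\!]$. Then every piece of $\CY$ is a scheme in a neighbourhood of its fibre over $0$.
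\end{prop}

\begin{proof}
Let $N$ be a piece and $p$ a point of its fibre over $0$. Choose a piece $N_1$ through which the action map $\BG_m\times N\to\CY$ factors.

First we find $t:B\to\BA^r$ as in Lemma \ref{lem:cover} such that $N_1\times_{\BA^r}B$ is a scheme. Write $N_1$ as a limit of spaces of finite type over $\BA^r$, with affine transition maps. By the facts recalled in section \ref{sec:sp}, one of the terms becomes a scheme over $k[\![t_1,\dots,t_r]\!]$. By the same facts and Popescu's theorem, it becomes a scheme over a smooth $\BA^r$-scheme $B_1$ which has a $k$-point $b$ above $0$. Then so does $N_1$. Take for $B$ a small enough affine slice of $B_1$ through $b$ which is \'etale over $\BA^r$.

Choose an affine open $V\subset N_1\times_{\BA^r}B$ containing $(p,b)$, and put
\[
\Lambda=\{c\in k^\times : (c\cdot p,b)\in V\}.
\]
If $p$ is defined over a field $\kappa$, the preimage of $V$ under the orbit map is an open subset of $\BG_{m,\kappa}$ containing $1$. So $\Lambda$ is cofinite. Apply Lemma \ref{lem:cover}, put $\widetilde N=N\times_{\BA^r,u}B'$, and consider
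\[
h:\widetilde N\to N_1\times_{\BA^r}B,\qquad(n,b')\mapsto(\lambda(b')\cdot n,\ g(b')).
\]
This is well defined because $t\circ g=\lambda u$.

The map $h$ is affine. Indeed, the action of $\lambda$ is an isomorphism from $\CY\times_{\BA^r,u}B'$ to $\CY\times_{\BA^r,\lambda u}B'$, so it embeds $\widetilde N$ as a closed subspace of $N_1\times_{\BA^r,\lambda u}B'$. The map $h$ is this embedding followed by a base change of the affine map $g$. Thus $V'=h^{-1}(V)$ is an affine open subscheme of $\widetilde N$.

The projection $\pi:\widetilde N\to N_\Omega$ is a finite \'etale surjection. Its fibre over $p$ is $\{p\}\times u^{-1}(0)$. This fibre lies in $V'$, since $g(u^{-1}(0))=\{b\}$ and $\lambda(u^{-1}(0))\subset\Lambda$. Remove from $N_\Omega$ the closed set $\pi(\widetilde N\setminus V')$, which does not contain $p$. The preimage of what remains is open in $V'$, so it has an affine open subset containing the finite set $\pi^{-1}(p)$. It then has one which is also stable under the finite \'etale equivalence relation defined by $\pi$, and the quotient of that set is an affine scheme \cite[Tags 03JE, 03BM]{St}. This quotient is an open neighbourhood of $p$ in $N$.
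\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:univ}]
Full faithfulness follows from Theorem \ref{thm:sp}. By the same theorem, a universal very weak factorization space extends to a system of objects $\CY\in\FSp^+(X)$, one for each affine family, compatible with fibrewise \'etale pullback. We must show that every component $\CY_{X^I}$ is an indscheme.

We use induction on $|I|$. If $|I|=1$ then $D^I=X$, and there is nothing to prove. Let $|I|\geq2$. By factorization and the induction hypothesis, $\CY_{X^I}$ is an indscheme away from the diagonal, for every $X$.

Take first $X=\BA^d$ over $\Spec k$. Let $G$ be the group generated by translations and dilations. The action and the projection are two morphisms of families $(G\times\BA^d)/G\to\BA^d/\Spec k$. Both are isomorphisms on fibres, so their pullback functors are ordinary base change. Universality identifies the two pullbacks, and compatibility with composition makes this identification an action of $G$ on $\CY_{X^I}$.

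Fix $i\in I$, and let $L\subset X^I$ be the linear subspace $x_i=0$. It is stable under dilations and meets the diagonal only in the origin. With $r=d(|I|-1)$ we have
\[
L\simeq\BA^r,\qquad L\times_{X^I}D^I\simeq\Spec k[\![t_1,\dots,t_r]\!].
\]
By Proposition \ref{prop:dil}, the pieces of $\CY_{X^I}|_L$ are schemes near the fibre over $0$. They are also schemes over $L\setminus\{0\}$. So $\CY_{X^I}|_L$ is an indscheme. Translations identify $\CY_{X^I}$ with $\BA^d\times\CY_{X^I}|_L$, which is therefore an indscheme too.

Finally, let $X/S$ be any affine family. Each point of $X$ has an affine open neighbourhood $V$ with a fibrewise \'etale morphism $\phi:V/S\to\BA^d/\Spec k$. The preimage of $V_\phi$ in $V^I$ is an open neighbourhood of the diagonal of $V^I$. Over it, universality identifies $\CY_{X^I}$ with the base change of the indscheme $\CY_{(\BA^d)^I}$. These neighbourhoods and the complement of the diagonal cover $X^I$, which completes the induction.
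\end{proof}

\end{document}
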